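\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ba}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\vep}{\varepsilon}

\begin{document}
\title[Inverse scattering at a fixed energy]{Inverse scattering at a fixed energy for the Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 81U40, 35P25, 35R30}
\keywords{Hartree equation; inverse scattering; fixed energy; interaction potential}

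\begin{abstract}
We solve the uniqueness problem in inverse scattering at one energy $k^2>0$ for the Hartree equation in dimension $n\ge3$, when the interaction potential $V$ is an arbitrary real integrable function or finite measure. If $\widehat V$ vanishes on the ball of radius $2k$, the nonlinear scattering matrix is the identity. In every other case it determines $V$ completely, although no finite part of its Born series does. The potential $V$ is still determined in the presence of an unknown external potential. It is also determined by the time-dependent scattering operator restricted to an arbitrarily thin energy shell.
\end{abstract}
\maketitle

\section{Introduction}

We study inverse scattering for the Hartree equation
\begin{equation}\label{eq:H}
i\partial_tu+\Delta u=N_V(u):=(V*|u|^2)u,\qquad (t,x)\in\R\times\R^n .
\end{equation}
Here $n\ge3$, and $V$ belongs to the space $\M$ of finite real Borel measures on $\R^n$. This space contains all real integrable functions and the contact interaction $V=\delta$. The equation is the mean field model for bosons with pair potential $V$.

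We ask whether $V$ can be identified by scattering waves of a single energy $k^2>0$. Such waves have the form $e^{-ik^2t}u(x)$, where $u$ solves
\begin{equation}\label{eq:stat}
-\Delta u+qu+N_V(u)=k^2u
\end{equation}
with $q=0$. We also allow an external potential $q$, which is always real and satisfies
\begin{equation}\label{eq:q}
(1+|x|)^{\beta}q\in L^\infty\quad\text{for some }\beta>(n+1)/2 .
\end{equation}

To define the scattering data, let $\Sp$ be the unit sphere of $\R^n$ and put
\[
Ef(x)=\int_{\Sp}e^{ikx\cdot\omega}f(\omega)\,d\omega,\qquad R_\pm=(-\Delta-k^2\mp i0)^{-1}.
\]
Then
\begin{equation}\label{eq:R}
R_\pm=G\pm ic_kEE^*,\qquad c_k=\frac{\pi k^{n-2}}{2(2\pi)^n},
\end{equation}
where $G=\mathrm{p.v.}(-\Delta-k^2)^{-1}$ maps real functions to real functions. Fix an integer $s>n/2$ and set
\[
X=L^4\cap L^\infty,\qquad Y=L^{4/3}\cap L^\infty,\qquad Z=C_b(\R;H^s)\cap L^2(\R;L^\infty).
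\]
The direct problems are solved by standard arguments, which we give in Appendix \ref{sec:app}.

\begin{theorem}\label{thm:direct}
Let $V\in\M$ and $k>0$.
\begin{enumerate}[(1)]
\item For small $f\in L^2(\Sp)$, the equation
\[
u=Ef-R_+(qu+N_V(u))
\]
has a unique small solution $u\in X$, which is real analytic in $f$. It solves \eqref{eq:stat}, and $u=E(S^k_{q,V}f)-R_-(qu+N_V(u))$, where
\[
S^k_{q,V}f=f-2ic_kE^*(qu+N_V(u)).
\]
\item For small $\varphi\in H^s$, the equation
\[
u(t)=e^{it\Delta}\varphi-i\int_{-\infty}^te^{i(t-t')\Delta}N_V(u(t'))\,dt'
\]
has a unique small solution $u\in Z$, which is real analytic in $\varphi$. As $t\to+\infty$, $e^{-it\Delta}u(t)$ converges in $H^s$ to
\[
\Sc_V\varphi=\varphi-i\int_\R e^{-it\Delta}N_V(u(t))\,dt .
\]
\end{enumerate}
\end{theorem}

\begin{rem}
In (1), $u$ has the incoming part of $Ef$ and the outgoing part of $E(S^k_{q,V}f)$. We call $S^k_{q,V}$ the scattering matrix at energy $k^2$, and write $S^k_V=S^k_{0,V}$. For local nonlinearities this construction is found in \cite{Gut,GHSZ}. For $n=3$ and $V\in L^1$, $\Sc_V$ is the restriction to $H^s$ of the scattering operator used in \cite{Strauss81,Sasaki12}.
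\end{rem}

Let us recall what is known. The recovery of a nonlinearity from small data scattering goes back to Morawetz and Strauss \cite{MS,Strauss74}; see \cite{Weder,KMV} for later results on local nonlinearities. For the Hartree equation, early work determined finitely many parameters in a potential of known form \cite{Wat01,Sasaki08}, or the number $\widehat V(0)$ \cite{SW}. Sasaki \cite{Sasaki12} recovered all derivatives of $\widehat V$ at the origin when $n=3$ and $e^{a|x|}V\in L^1$ for some $a>0$, and hence recovered $V$ by analyticity. His paper is the starting point of ours. Watanabe \cite{Wat19} treated Hartree--Fock systems by a high velocity limit. Recently Campos, Killip, Murphy and Vi\c{s}an removed the exponential decay. They proved that the scattering operator determines any potential with $|V(x)|\lesssim|x|^{-2}+|x|^{-c}$, $2\le c<n$, first for radial $V$ \cite{CKMV1} and then in general \cite{CKMV2}. These results for the Hartree equation use the cubic term of the scattering operator, tested on data with a wide range of energies.

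The fixed energy problem is more delicate, even for the linear equation. Novikov \cite{Nov} proved that the scattering matrix at one energy determines a bounded, exponentially decaying potential in three dimensions; see \cite{UV} for $n\ge3$. With weaker decay uniqueness can fail. There are slowly decaying potentials in three dimensions \cite{Sab}, and Schwartz potentials in two dimensions \cite{GN}, which are transparent at a given energy. Fixed frequency problems for Helmholtz equations with a local nonlinearity are studied in \cite{GKM,ELLPT}. We know of no earlier fixed energy uniqueness theorem for a general Hartree potential.

The obstacle is easy to describe. A free wave of energy $k^2$ has a density whose spectrum lies in the ball of radius $2k$. The cubic term of $S^k_V$ therefore sees $\widehat V$ only on this ball, and for integrable $V$ there is no analytic continuation beyond it. We show that the higher order terms supply all the missing frequencies, unless there is no scattering at all.

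\subsection{Notation}
We write $\widehat F(\xi)=\int e^{-ix\cdot\xi}F(x)\,dx$ and $v=\widehat V$. The function $v$ is bounded and continuous, and $v(-\xi)=\overline{v(\xi)}$. The open ball of radius $R$ centered at the origin is $\Ba_R$. The dot product on $\C^2$ and $\C^3$ is bilinear, $\e_1,\e_2$ is the standard basis of $\C^2$, and
\[
d(\xi)=\xi\cdot\xi-1 .
\]
The letters $A,I$ (also with primes or subscripts) denote finite index sets of odd cardinality, and $B,C,J$ denote index sets of even cardinality. Partitions are ordered. For a family of vectors $(p_j)$ we put $p_A=\sum_{j\in A}p_j$. When two potentials $V_1,V_2$ are compared, superscripts $(1),(2)$ mark the corresponding objects, and $w=v_1-v_2$.

\subsection{Main Results}
Our main theorem describes exactly when two potentials have the same scattering matrix.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $k>0$ and $V_1,V_2\in\M$. Then $S^k_{V_1}=S^k_{V_2}$ near $0$ if and only if one of the following holds:
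\begin{enumerate}[(a)]
\item $V_1=V_2$;
\item $\widehat V_1$ and $\widehat V_2$ both vanish on $\Ba_{2k}$.
\end{enumerate}
In case (b), both scattering matrices are the identity.
\end{theorem}

An unknown external potential does not hide the interaction.

\begin{cor}\label{cor:q}
Let $V_1,V_2\in\M$, let $q_1,q_2$ satisfy \eqref{eq:q}, and assume that $\widehat V_1\not\equiv0$ on $\Ba_{2k}$. If $S^k_{q_1,V_1}=S^k_{q_2,V_2}$ near $0$, then $V_1=V_2$. If moreover $e^{a|x|}q_1$ and $e^{a|x|}q_2$ are bounded for some $a>0$, then $q_1=q_2$.
\end{cor}

For the time-dependent problem, both the incoming states and the measurements may be confined to a thin shell.

\begin{theorem}\label{thm:shell}
Let $V_1,V_2\in\M$ and $k,\kappa>0$, and assume that $\widehat V_1\not\equiv0$ on $\Ba_{2k}$. Suppose that
\[
\langle\Sc_{V_1}\varphi,\varphi'\rangle_{L^2}=\langle\Sc_{V_2}\varphi,\varphi'\rangle_{L^2}
\]
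for all small $\varphi,\varphi'\in H^s$ whose Fourier transforms are supported in $\{\xi:\ \bigl||\xi|-k\bigr|<\kappa\}$. Then $V_1=V_2$.
\end{theorem}

\begin{rem}
The condition $\widehat V_1\not\equiv0$ on $\Ba_{2k}$ holds for every $k>0$ if $\int dV_1\neq0$, and in particular for every nonzero potential of one sign. It also holds for every $k>0$ if $V_1\ne0$ decays exponentially, as in \cite{Sasaki12}. Each such potential is thus determined among all finite measures by one arbitrarily low energy.
\end{rem}

\begin{rem}
No finite part of the Born series suffices. The term of degree $j$ in the expansion of $u$ in $(f,\bar f)$ has spectrum in $\overline{\Ba}_{jk}$ when $q=0$. Hence the Taylor polynomial of $S^k_V$ of degree $2m+1$ depends only on the restriction of $\widehat V$ to $\overline{\Ba}_{2mk}$. Two potentials whose Fourier transforms agree on this ball cannot be distinguished by the first $2m+1$ derivatives of $S^k_V$ at $0$.
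\end{rem}

\begin{rem}
We prove uniqueness and give no stability estimate. Our class of potentials and that of \cite{CKMV2} do not contain one another. We require no pointwise bound, but we do not treat non-integrable tails.
\end{rem}

The proof runs as follows. We regard $u$ as the pair $(\operatorname{Re}u,\operatorname{Im}u)$, and send many plane waves into the first component (the background) and a few into the second (the probes). A single probe feels the background only through a potential. Its amplitude is therefore a rational function of its momentum, however rough $\widehat V$ may be. The complex poles of this function show that the backgrounds for $V_1$ and $V_2$ coincide, and that they can transfer momenta in a dense set. With three incoming probes we obtain an identity with three terms, each of which is polynomial in two of three variables. An elliptic regularity argument then shows that $w$, multiplied by a nontrivial analytic function, is analytic along segments of length $2k$. So the vanishing of $w$ spreads from $\Ba_{2k}$ to all of $\R^n$.

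Several ingredients are borrowed. Power series expansions of scattering maps and higher order linearization are used in \cite{MS,CG,KLU}. Complex momenta at fixed energy go back to Faddeev \cite{Fad}; see also \cite{Nov}. The factorization of tree amplitudes at complex poles is familiar in field theory \cite{BCFW}. The splitting of the linearized equation at a real solution is standard in soliton theory.

Section \ref{sec:pre} defines the plane wave amplitudes and proves that they determine $V$. Section \ref{sec:proof} extracts the amplitudes from the scattering data and proves the main results. Appendix \ref{sec:app} contains two auxiliary propositions and the proof of Theorem \ref{thm:direct}.

\section{Preliminaries}\label{sec:pre}

In this section $k=1$. Let $|I|\ge3$. A \emph{configuration} consists of momenta $p_j\in\Sp$ and polarizations $\theta_j\in\C^2$, $j\in I$. It is \emph{nonresonant} if $d(p_A)\neq0$ for all $A\subsetneq I$ with $|A|\ge3$. In that case we put $u_{\{j\}}=\theta_j$ and define recursively
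\begin{equation}\label{eq:rec}
\rho_C=\sum_{C=A\sqcup A'}u_A\cdot u_{A'},\quad
T_A=\sum_{A=C\sqcup A'}v(p_C)\rho_C\,u_{A'},\quad
u_A=-\frac{T_A}{d(p_A)},
\end{equation}
the last formula being used for $A\subsetneq I$, $|A|\ge3$. The \emph{amplitude} $T_I\in\C^2$ is continuous in the momenta and multilinear in the polarizations.

The recursion has the following meaning. Take commuting variables $\vep_j$ with $\vep_j^2=0$, and write $\vep_A=\prod_{j\in A}\vep_j$. Let $V$ and $G$ act on $e^{i\xi\cdot x}$ as multiplication by $v(\xi)$ and $1/d(\xi)$. Then $\bu=\sum_{A\subsetneq I}\vep_Au_Ae^{ip_A\cdot x}$ solves
\begin{equation}\label{eq:formal}
\bu=\sum_{j\in I}\vep_j\theta_je^{ip_j\cdot x}-G\bN(\bu),\qquad \bN(\bu)=\bigl(V*(\bu\cdot\bu)\bigr)\bu,
\end{equation}
modulo $\vep_I$, and $T_Ie^{ip_I\cdot x}$ is the coefficient of $\vep_I$ in $\bN(\bu)$.

A nonresonant configuration is \emph{admissible} if $|p_I|=1$ and the $p_j$ are not all parallel. The goal of this section is the following lemma.

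\begin{lem}\label{lem:key}
Let $V_1,V_2\in\M$, and assume that
\begin{equation}\label{eq:hyp}
T_I^{(1)}=T_I^{(2)}\quad\text{for every $I$ and every admissible configuration.}
\end{equation}
Then $v_1=v_2$ on $\overline{\Ba}_2$. If $v_1\not\equiv0$ on $\Ba_2$, then $V_1=V_2$.
\end{lem}

The first assertion is immediate. For $I=\{1,2,3\}$, $\theta_1=\theta_2=\e_1$ and $\theta_3=\e_2$, we have $T_I=2v(p_1+p_2)\e_2$. Given $0<|\eta|<2$, choose $p_1+p_2=\eta$ and $p_3=-p_1$. This configuration is admissible, so $w(\eta)=0$. By continuity,
\begin{equation}\label{eq:ball}
w=0\quad\text{on }\overline{\Ba}_2 .
\end{equation}

For the rest of the section we assume \eqref{eq:hyp} and $v_1\not\equiv0$ on $\Ba_2$. Every point of $\R^n$ lies in a three-dimensional subspace that contains a point of $\Ba_2$ where $v_1\neq0$. It suffices to prove that $w=0$ on each such subspace, and we use only momenta in that subspace. Thus we may assume that $n=3$. The set
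\[
U=\{\eta\in\R^3:\ 0<|\eta|<2,\ v_1(\eta)\neq0\}
\]
is open and nonempty, and $U=-U$.

We shall often use the following elementary fact: if two unit vectors are not parallel, their sum can be changed by any sufficiently small vector by perturbing them on the sphere.

\subsection{One probe}
A \emph{background} is a family $(b_j)_{j\in B}$ of unit vectors, $B\ne\emptyset$, all with polarization $\e_1$. Suppose that $|b_A|\neq1$ for $A\subset B$, $|A|\ge3$. Then \eqref{eq:rec} defines scalars $\phi_A$ and $\Phi_C$ by
\[
u_A=\phi_A\e_1,\qquad\Phi_C=v(b_C)\rho_C .
\]
Add one \emph{probe}, with index $0$, momentum $p$ and polarization $\e_2$. Since $\e_1\cdot\e_2=0$, induction shows that $\rho_C=0$ whenever $0\in C$. Hence
\[
T_{B\cup\{0\}}=a_B(p)\e_2,\qquad u_{C\cup\{0\}}=\psi_C(p)\e_2,
\]
where $\psi_\emptyset=1$, $\psi_C(p)=-a_C(p)/d(p+b_C)$ for $C\neq\emptyset$, and
\begin{equation}\label{eq:a}
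a_B(p)=\sum_{B=C_1\sqcup\dots\sqcup C_l}
\frac{(-1)^{l-1}\Phi_{C_1}\cdots\Phi_{C_l}}
{d(p+b_{C_1})\,d(p+b_{C_1\cup C_2})\cdots d(p+b_{C_1\cup\dots\cup C_{l-1}})}.
\end{equation}
The sum runs over all $l\ge1$ and all partitions into nonempty even sets. Thus $a_B$ is a rational function of $p\in\C^3$. If $|B|=2$, then $a_B=2v(b_B)$.

For $\xi\in\R^3\setminus\{0\}$ put
\[
\Gamma_\xi=\{p\in\C^3:\ d(p)=0,\ 2p\cdot\xi+|\xi|^2=0\},
\]
so that $d(p+\xi)=0$ on $\Gamma_\xi$. If $|\xi|\neq2$, this is a conic rationally parametrized by $\C\setminus\{0\}$. A polynomial therefore vanishes on it either identically or at finitely many points. If $|\xi|<2$, it contains a real circle. If $\xi\times\xi'\neq0$, the two linear equations define a line with real direction, so $\Gamma_\xi\cap\Gamma_{\xi'}\neq\emptyset$.

For $x,y,z\in\R^3$ define
\[
Q(x,y,z)=\bigl|\,|x|^2y\times z+|y|^2z\times x+|z|^2x\times y\,\bigr|^2-4\det(x,y,z)^2 .
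\]
The identity $\det(x,y,z)p=(p\cdot x)y\times z+(p\cdot y)z\times x+(p\cdot z)x\times y$ shows that $Q(x,y,z)=0$ whenever $\Gamma_x\cap\Gamma_y\cap\Gamma_z\neq\emptyset$. We call a background \emph{generic} if
\begin{enumerate}[(G1)]
\item $|b_A|\neq1$ for $A\subset B$, $|A|\ge3$, and $|b_C|\notin\{0,2\}$ for $\emptyset\neq C\subset B$;
\item $b_C\times b_B\neq0$ for $\emptyset\neq C\subsetneq B$;
\item $Q(b_C,b_{C'},b_B)\neq0$ for distinct nonempty $C,C'\subsetneq B$.
\end{enumerate}
By Proposition \ref{prop:gen}, the generic backgrounds form the complement of the zero set of a nontrivial real analytic function on $\Sp^B$. By (G1), their vectors are pairwise non-parallel. By (G2), no denominator in \eqref{eq:a} vanishes identically on $\Gamma_{b_B}$.

Let $B$ be generic, let $\emptyset\neq C\subsetneq B$, and let $p^*\in\Gamma_{b_B}\cap\Gamma_{b_C}$. By (G3), $d(p+b_C)$ is the only factor in the denominators of \eqref{eq:a} that vanishes at $p^*$. Collecting the terms that contain it, we get
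\begin{equation}\label{eq:res}
\lim_{\Gamma_{b_B}\ni p\to p^*}d(p+b_C)\,a_B(p)=-a_C(p^*)\,a_{B\setminus C}(p^*+b_C).
\end{equation}

\begin{prop}\label{prop:one}
\leavevmode
\begin{enumerate}[(1)]
\item Whenever they are defined, $\phi_A$ and $\Phi_C$ are the same for $V_1$ and $V_2$. Hence so are $a_B$ and $\psi_B$.
\item Call a generic background \emph{active} if $a_B\not\equiv0$ on $\Gamma_{b_B}$. This is an open condition, and the vectors $b_B$ of all active backgrounds form an open dense subset $\Omega$ of $\R^3$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\lambda\in\R^2$ put $a_B^\lambda=\lambda_1a_B^{(1)}+\lambda_2a_B^{(2)}$. Let $\Omega_\lambda$ be the set of vectors $b_B$ of all generic backgrounds, of any size, with $a^\lambda_B\not\equiv0$ on $\Gamma_{b_B}$. This condition on the background is open, because the conic depends continuously on $b_B$. The map $(b_j)\mapsto b_B$ is open at generic backgrounds, so $\Omega_\lambda$ is open. We claim that
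\begin{equation}\label{eq:spread}
\overline{\Omega_\lambda}+U\subset\overline{\Omega_\lambda}.
\end{equation}

Take a generic background $B$ with $a_B^\lambda\not\equiv0$ on $\Gamma_{b_B}$, and let $\eta_0\in U$. Enlarge $B$ to $\widetilde B$ by adding two unit vectors $b',b''$, and put $\eta=b'+b''$. After an arbitrarily small perturbation of $B$, the background $\widetilde B$ is generic for some pair $(b',b'')$. By analyticity it is then generic for an open dense set of pairs.

The function $a_B^\lambda$ has finitely many zeros on $\Gamma_{b_B}$. For each zero $p$, the equation $d(p+b_B+\eta)=0$ holds only on a nowhere dense set of pairs. So we can choose $(b',b'')$ such that $\widetilde B$ is generic, $\eta\in U$ is as close to $\eta_0$ as we wish, and no zero of $a_B^\lambda$ lies on $\Gamma_{b_B}\cap\Gamma_{b_B+\eta}$. At a point $p^*$ of this intersection, \eqref{eq:res} and \eqref{eq:ball} give
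\[
\lim_{\Gamma_{b_B+\eta}\ni p\to p^*}d(p+b_B)\,a^\lambda_{\widetilde B}(p)=-2v_1(\eta)\,a_B^\lambda(p^*)\neq0 .
\]
Hence $b_B+\eta\in\Omega_\lambda$, which proves \eqref{eq:spread}.

The set $U+U=U-U$ is a neighborhood of $0$. It follows from \eqref{eq:spread} that $\Omega_\lambda$ is either empty or dense.

For $\lambda=(1,0)$, backgrounds with two elements give $U\subset\Omega_\lambda$. So $\Omega_\lambda$ is dense, which is (2).

Now let $\lambda=(1,-1)$. Suppose that $B$ is generic and $|b_B|<2$. For all but finitely many real $p\in\Gamma_{b_B}$, the background and the probe $p$ form an admissible configuration. By \eqref{eq:hyp}, $a_B^\lambda\equiv0$ on $\Gamma_{b_B}$. Thus $\Omega_\lambda$ does not meet $\Ba_2$, and so it is empty. In other words, $a_B^{(1)}=a_B^{(2)}$ on $\Gamma_{b_B}$ for every generic background.

We finish by induction on $|B|$. If $\Phi_C^{(1)}=\Phi_C^{(2)}$ for $|C|<|B|$, then \eqref{eq:a} gives
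\[
a_B^{(1)}-a_B^{(2)}=\Phi_B^{(1)}-\Phi_B^{(2)} .
\]
Hence $\Phi_B^{(1)}=\Phi_B^{(2)}$ for generic backgrounds, and by continuity wherever it is defined. The $\phi_A$ are computed from the $\Phi_C$ by \eqref{eq:rec}. This proves (1).
\end{proof}

Part (1) does not yet give $w=0$, because we have not shown that the densities $\rho_C$ of the background itself reach a dense set of frequencies. We avoid this question by using more probes.

\subsection{Three probes}
Consider an admissible configuration on $I=J\cup\{1,2,3\}$, made of a background $(b_j)_{j\in J}$ and three probes $p_1,p_2,p_3$ with polarization $\e_2$. Put $p_4=-p_I$. Then $|p_4|=1$ and
\[
b_J+p_1+p_2+p_3+p_4=0 .
\]
We compute $T_I$ from \eqref{eq:formal}. Write $\bu=(\phi+\chi,\ \psi+\psi')$, where $\phi,\psi,\chi,\psi'$ have degrees $0,1,2,3$ in the probe variables $\vep_1,\vep_2,\vep_3$. Put
\[
\Phi=V*\phi^2,\qquad\Theta=V*(\psi^2+2\phi\chi).
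\]
All series below are finite, since the $\vep_j$ are nilpotent. The first component of \eqref{eq:formal} gives $\chi=-G(\Phi\chi+\Theta\phi)$. Consequently
\[
\Theta=W(\psi^2),\qquad W=\sum_{l\ge0}V(\Pi V)^l,\qquad \Pi=-2\phi\sum_{l\ge0}(-G\Phi)^lG\phi ,
\]
where $\phi$ and $\Phi$ act by multiplication and $V$ by convolution. The part of degree three of the second component of $\bN(\bu)$ is
\begin{equation}\label{eq:cubic}
\Theta\psi+\Phi\psi'=\sum_{l\ge0}(-\Phi G)^l(\Theta\psi).
\end{equation}

Let $W_C(\zeta)$ and $\Pi_C(\zeta)$ be the coefficients of $\vep_Ce^{i(\zeta+b_C)\cdot x}$ in $We^{i\zeta\cdot x}$ and $\Pi e^{i\zeta\cdot x}$. Then $W_\emptyset=v$, and for $C\neq\emptyset$
\begin{equation}\label{eq:W}
W_C(\zeta)=\sum_{C=C_1\sqcup\dots\sqcup C_l}v(\zeta_l)\,\Pi_{C_l}(\zeta_{l-1})\cdots v(\zeta_1)\,\Pi_{C_1}(\zeta_0)\,v(\zeta_0),
\end{equation}
where the $C_j$ are nonempty and $\zeta_j=\zeta+b_{C_1\cup\dots\cup C_j}$, $\zeta_0=\zeta$. The function $\Pi_C$ is rational. Its coefficients are products of the $\phi_A$ and $\Phi_{C'}$ with $A,C'\subset C$, so it is the same for $V_1$ and $V_2$. After expansion, the denominator of each term of $W_C(\zeta)$ is a product of factors $d(\zeta+b_A)$, where $A$ runs through a strictly increasing chain of odd subsets of $C$.

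Put
\[
\Psi_C(p,p')=\sum_{C=C_1\sqcup C_2}\psi_{C_1}(p)\psi_{C_2}(p').
\]
The coefficient of $\vep_j\vep_l\vep_C$ in $\psi^2$ is $2\Psi_C(p_j,p_l)$ times its exponential. In \eqref{eq:cubic}, consider the term of $\Theta\psi$ that contains $\vep_{I\setminus C}$, where $C\subset J$. Its frequency is $-p_4-b_C$. Since $d$ is even, its contribution to the coefficient of $\vep_I$ is obtained by multiplying it by $\psi_C(p_4)$. Therefore
\begin{equation}\label{eq:T}
T_I=2\sum_{(j,l,m)}\ \sum_{J=C\sqcup C'\sqcup C''}\Psi_C(p_j,p_l)\,W_{C'}(p_j+p_l+b_C)\,\Psi_{C''}(p_m,p_4)\,\e_2 ,
\end{equation}
where $(j,l,m)$ runs through $(1,2,3)$, $(1,3,2)$, $(2,3,1)$, and empty sets are allowed.

By Proposition \ref{prop:one}(1), only the factors $W_{C'}$ differ for the two potentials. Some terms cancel in the difference by \eqref{eq:ball}. If $C=J$ or $C''=J$, then $C'=\emptyset$, and $v$ is evaluated at $-(p_m+p_4)$ or at $p_j+p_l$. Both points lie in $\overline{\Ba}_2$. If $C'=J$, the term of \eqref{eq:W} with a single block involves $v$ only at these same two points, so it cancels as well.

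Define $D_C=W_C^{(1)}-W_C^{(2)}$ for $C\neq J$, so that $D_\emptyset=w$. Define $D_J$ in the same way, but omitting the term of \eqref{eq:W} with a single block. Put
\begin{equation}\label{eq:A}
\A(p_1,p_2;p_3,p_4)=\sum_{\substack{J=C\sqcup C'\sqcup C''\\ C,C''\neq J}}\Psi_C(p_1,p_2)\,D_{C'}(p_1+p_2+b_C)\,\Psi_{C''}(p_3,p_4).
\end{equation}
Then \eqref{eq:hyp} yields
\begin{equation}\label{eq:three}
\A(p_1,p_2;p_3,p_4)+\A(p_1,p_3;p_2,p_4)+\A(p_2,p_3;p_1,p_4)=0 .
\end{equation}

The cancelled terms are exactly those that could be singular at $b_J=0$. Indeed, \eqref{eq:A} involves $\psi_C$, $\Pi_C$ and $\Phi_C$ only for $|C|\le|J|-2$, and hence $\phi_A$ only for $|A|\le|J|-3$. Call a background \emph{balanced} if $b_J=0$, the $b_j$ are pairwise non-parallel, and
\[
b_C\neq0\quad(\emptyset\neq C\subsetneq J),\qquad |b_A|\neq1\quad(A\subset J,\ 3\le|A|\le|J|-3).
\]
For a balanced background $\A$ is well defined away from the zeros of its denominators. Put
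\[
\Lambda_0(p)=\prod_{\emptyset\neq C\subsetneq J}d(p+b_C),\qquad \Lambda_1(\eta)=\prod_{A\subset J}d(\eta+b_A),
\]
and
\[
F(p_1,p_2;p_3,p_4)=\Lambda_1(p_1+p_2)\prod_{j=1}^4\Lambda_0(p_j)\cdot\A(p_1,p_2;p_3,p_4).
\]
All denominators are now cleared. Thus $F$ is a polynomial in $p_1,\dots,p_4$ whose coefficients are continuous functions of $p_1+p_2\in\R^3$. In particular it is defined for complex $p_j$, provided that $p_1+p_2$ is real.

\begin{prop}\label{prop:ana}
Fix a balanced background and $\nu\in\Sp$. Let $p:(0,2)\to\C^3$ be real analytic, with $d(p(r))=d(r\nu-p(r))=0$. Then
\[
r\longmapsto F\bigl(p(r),\,r\nu-p(r);\,-p(r),\,p(r)-r\nu\bigr)
\]
is real analytic on $(0,2)$.
\end{prop}

\begin{proof}
(Step I) Let $p_1,\dots,p_4$ be real unit vectors with sum zero, not all parallel. Suppose that
\begin{equation}\label{eq:nonzero}
\Lambda_0(p_j)\neq0\quad(1\le j\le4),\qquad\Lambda_1(p_j+p_l)\neq0\quad(1\le j<l\le3).
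\end{equation}
We show that \eqref{eq:three} holds.

Choose a vector $y$ that is orthogonal to none of the $b_j$ and $p_j$. For small $\delta>0$, perturb these vectors on $\Sp$ by $o(1)$, so that $b_J=\delta y$ and $p_1+\dots+p_4=-\delta y$. Then $|p_I|=1$. Up to sign, the momenta occurring in the nonresonance condition are
\[
b_A\ \ (|A|\ge3),\qquad p_j+b_C\ \ (C\neq\emptyset,\ j\le4),\qquad p_j+p_l+b_A\ \ (j<l\le3),
\]
with $A,C\subset J$. By continuity $d$ does not vanish at them, except possibly at $b_J-b_j$ and $p_j+b_J$. At these points it equals $\delta(\delta|y|^2-2y\cdot b_j)$ and $\delta(\delta|y|^2+2y\cdot p_j)$, which are nonzero for small $\delta$. The perturbed configuration is therefore admissible and satisfies \eqref{eq:three}. Letting $\delta\to0$ proves the claim.

(Step II) Let $\Sigma=\{r\in\R^3:|r|=2\}$. For $r\in\Sigma$ and an orthonormal frame $(\nu_1,\nu_2,\nu_3)$, put $x_j=r_j\nu_j$ and
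\begin{align*}
p_1&=\tfrac12(x_1+x_2+x_3),& p_2&=\tfrac12(x_1-x_2-x_3),\\
p_3&=\tfrac12(-x_1+x_2-x_3),& p_4&=\tfrac12(-x_1-x_2+x_3).
\end{align*}
These are unit vectors with sum zero, and
\[
p_1+p_2=x_1,\qquad p_1+p_3=x_2,\qquad p_2+p_3=-x_3 .
\]
On each component of $\Sigma\times O(3)$, every $p_j$ takes all values in $\Sp$ and every $x_j$ takes all values in $\overline{\Ba}_2$. By analyticity, the hypotheses of Step I hold on a dense set. Multiplying \eqref{eq:three} by all the factors in \eqref{eq:nonzero} and using continuity, we obtain $F_1+F_2+F_3=0$ on all of $\Sigma\times O(3)$, where
\begin{align*}
F_1&=F(p_1,p_2;p_3,p_4)\,\Lambda_1(x_2)\Lambda_1(-x_3),\\
F_2&=F(p_1,p_3;p_2,p_4)\,\Lambda_1(x_1)\Lambda_1(-x_3),\\
F_3&=F(p_2,p_3;p_1,p_4)\,\Lambda_1(x_1)\Lambda_1(x_2).
\end{align*}
For a fixed frame, $F_j$ is a polynomial in $r$ whose coefficients are continuous functions of $r_j$. By Proposition \ref{prop:fe}, $F_1$ is real analytic on $\Sigma\cap(0,\infty)^3$.

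(Step III) Now let $r\in(0,2)$ and $\mu=(1-r^2/4)^{1/2}$. For unit vectors $\omega,\omega'\perp\nu$ put
\[
f(r,\omega,\omega')=F\Bigl(\frac{r\nu}2+\mu\omega,\ \frac{r\nu}2-\mu\omega;\ -\frac{r\nu}2+\mu\omega',\ -\frac{r\nu}2-\mu\omega'\Bigr).
\]
This is the situation of Step II with
\[
x_1=r\nu,\qquad x_2=\mu(\omega+\omega'),\qquad x_3=\mu(\omega-\omega').
\]
Fix $\omega\neq\pm\omega'$. As $r$ varies, the frame stays fixed and $(|x_1|,|x_2|,|x_3|)$ traces an analytic curve in $\Sigma\cap(0,\infty)^3$. Hence $f\cdot\Lambda_1(x_2)\Lambda_1(-x_3)$ is analytic in $r$. The factor $\Lambda_1(x_2)\Lambda_1(-x_3)$ is a nonzero polynomial in $\mu$. So $f$ is meromorphic in $r$, and since it is continuous it is analytic.

As a function of the angles of $\omega$ and $\omega'$, $f$ is a trigonometric polynomial whose degree is bounded independently of $r$. Interpolation on a finite grid of pairs with $\omega\neq\pm\omega'$ shows that its coefficients are analytic in $r$. The same trigonometric polynomial represents $F$ for complex $\omega,\omega'\perp\nu$ with $\omega\cdot\omega=\omega'\cdot\omega'=1$, because both sides are Laurent polynomials in the exponentials of the two angles. Finally, $p(r)=r\nu/2+\mu\omega(r)$ with such an $\omega(r)$, which is analytic in $r$. The function in the statement is $f(r,\omega(r),-\omega(r))$, and is therefore analytic.
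\end{proof}

We next choose the background.

\begin{prop}\label{prop:choice}
For a dense set of $\xi$ in $\{|\xi|>2\}$, there is a balanced background $J=B\sqcup B'$ such that $B$ and $B'$ are active, $b_B=\xi$, $b_{B'}=-\xi$, and $b_C\neq\xi$ for all $C\subset J$ with $C\neq B$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:one}(2), $\Omega\cap(-\Omega)$ is open and dense. For a point $\xi$ of this set with $|\xi|>2$, take active backgrounds with $b_B=\xi$ and $b_{B'}=-\xi$. Then $|B|,|B'|\ge4$. We make finitely many perturbations that preserve $b_J=0$. Each is so small that the open conditions already achieved remain valid, and $\xi=b_B$ moves arbitrarily little.

If $b_j$ is parallel to $b_l$, where $j\in B$ and $l\in B'$, move $b_j$ and compensate with two other vectors of $B$. After these moves all vectors are pairwise non-parallel.

If $|b_A|=1$ with $3\le|A|\le|J|-3$, change the sum of two vectors in $A$ and compensate with two vectors outside $A$.

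The remaining unwanted relations are $b_C=0$ for $\emptyset\ne C\subsetneq J$, and $b_C=b_B$ for $C\neq B$. Each has the form $\sum_j\gamma_jb_j=0$ with a nonconstant $\gamma:J\to\{0,\pm1\}$. Choose $j\neq l$ with $\gamma_j=\gamma_l$, and $m$ with $\gamma_m\neq\gamma_j$. Moving $b_m$ and compensating with $b_j,b_l$ destroys the relation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
By \eqref{eq:ball} and induction, it suffices to show that $w=0$ on $\Ba_R$, $R\ge2$, implies $w=0$ on $\Ba_{R+2}$. By continuity, it is enough to prove $w(\xi)=0$ for $\xi$ as in Proposition \ref{prop:choice} with $R<|\xi|<R+2$. Fix such a $\xi$ and the corresponding background.

(Step I) We isolate one term of $F$. For $\eta\in\R^3\setminus\R\xi$, let $p^0(\eta)$ be the point nearest to the origin on the real line
\[
2p\cdot\xi=-|\xi|^2,\qquad 2p\cdot\eta=|\eta|^2 .
\]
Then $|p^0|\ge|\xi|/2>1$, and
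\[
p^*(\eta)=p^0+i\sqrt{|p^0|^2-1}\ \frac{\xi\times\eta}{|\xi\times\eta|}
\]
is real analytic on the connected set $\R^3\setminus\R\xi$. It satisfies
\[
d(p^*)=d(\eta-p^*)=0,\qquad d(p^*+b_B)=d(-p^*+b_{B'})=0 .
\]
Evaluate $F$ at $(p_1,p_2;p_3,p_4)=(p^*,\eta-p^*;-p^*,p^*-\eta)$. The polynomial $\Lambda_0(p)\psi_{C_1}(p)$ is divisible by $d(p+b_B)$ unless $B\subset C_1$. Likewise $\Lambda_0(p)\psi_{C_3}(p)$ is divisible by $d(p+b_{B'})$ unless $B'\subset C_3$. In each term of \eqref{eq:A}, the index sets attached to $p_1$ and $p_3$ are disjoint subsets of $J=B\sqcup B'$. So only the term $\psi_B(p_1)D_\emptyset(\eta+\xi)\psi_{B'}(p_3)$ survives, and
\begin{equation}\label{eq:iso}
F(p^*,\eta-p^*;-p^*,p^*-\eta)=w(\xi+\eta)\,\Xi(\eta).
\end{equation}
Here
\[
\Xi(\eta)=\widetilde a_B(p^*)\,\widetilde a_{B'}(-p^*)\,\Lambda_0(\eta-p^*)\,\Lambda_0(p^*-\eta)\,\Lambda_1(\eta),
\]
where $\widetilde a_B(p)$ is the polynomial $a_B(p)\Lambda_0(p)/d(p+b_B)$, and $\widetilde a_{B'}$ is defined in the same way.

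(Step II) The function $\Xi$ is real analytic on $\R^3\setminus\R\xi$. We check that none of its factors vanishes identically. This is clear for $\Lambda_1$.

On $\Gamma_\xi$ we have $d(p+b_C)=2p\cdot b_C+|b_C|^2$. This is nonconstant if $b_C$ is not parallel to $\xi$, and equals $(\lambda^2-\lambda)|\xi|^2$ if $b_C=\lambda\xi$. For nonempty $C\subsetneq J$ with $C\ne B$ we have $b_C\notin\{0,\xi\}$, so it does not vanish identically. Since $B$ is active, $\widetilde a_B$ has only finitely many zeros on $\Gamma_\xi$. The point $p^*(\eta)\in\Gamma_\xi$ takes infinitely many values, as the direction of its imaginary part shows. Hence $\widetilde a_B(p^*)\not\equiv0$. The same argument applies to $\widetilde a_{B'}(-p^*)$. Indeed, $b_C=-\xi$ implies $b_{J\setminus C}=\xi$, and thus $C=B'$.

The remaining factors are $\pm2(\eta-p^*)\cdot b_C+|b_C|^2$, with $b_C\neq0$. If $b_C$ is not parallel to $\xi$, the imaginary part is a nonvanishing multiple of $(\xi\times\eta)\cdot b_C\not\equiv0$. If $b_C=\lambda\xi$, the factor is $\pm2\lambda\,\eta\cdot\xi$ plus a constant. Thus $\Xi\neq0$ on an open dense set.

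(Step III) The set of $\eta$ with $|\eta|<2$ and $|\xi+\eta|<R$ is open and nonempty. Choose in it a point $r_0\nu\notin\R\xi$, $\nu\in\Sp$, $r_0>0$, with $\Xi(r_0\nu)\neq0$. By \eqref{eq:iso} and Proposition \ref{prop:ana}, the function
\[
r\longmapsto w(\xi+r\nu)\,\Xi(r\nu)
\]
is real analytic on $(0,2)$. It vanishes near $r_0$, and hence identically. The zeros of $\Xi(r\nu)$ in $(0,2)$ are isolated. By continuity $w(\xi+r\nu)=0$ for all $r\in[0,2]$, and in particular $w(\xi)=0$.
\end{proof}

\section{Proof of Main Theorems}\label{sec:proof}

The substitution $u(t,x)=k\widetilde u(k^2t,kx)$ replaces $v(\xi)$ by $v(k\xi)$ and reduces all statements to $k=1$. We assume $k=1$ and write $c=c_1$ and $S=S^1$.

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $v=0$ on $\Ba_2$. The function $|Ef|^2$ belongs to $L^2$ and has spectrum in $\overline{\Ba}_2$, so $V*|Ef|^2=0$. Then $u=Ef$ and $S_Vf=f$. This proves the sufficiency of (b) and the last assertion.

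Conversely, assume that $S_{V_1}=S_{V_2}$ near $0$. By Lemma \ref{lem:key}, it suffices to prove \eqref{eq:hyp}.

(Step I) We pass to standing waves. For small $h\in L^2(\Sp)$, let $u$ be the small solution of $u=Eh-GN_V(u)$, and put $K_Vh=E^*N_V(u)$. This equation is solved as in Theorem \ref{thm:direct}(1), since $G:Y\to X$ is bounded. By \eqref{eq:R}, $u$ is the solution of Theorem \ref{thm:direct}(1) with data $f=h+icK_Vh$, and $S_Vf=h-icK_Vh$. Conversely, the solution with small data $f$ solves the standing wave equation with $h=(f+S_Vf)/2$, and $K_Vh=(f-S_Vf)/(2ic)$. Thus $S_V$ determines $K_V$, and $K_{V_1}=K_{V_2}$ near $0$.

(Step II) We complexify. For small $\bh\in L^2(\Sp)^2$, solve
\[
\bu=E\bh-G\bN(\bu)\quad\text{in }X^2,
\]
with $\bN$ as in \eqref{eq:formal}, and put $\mathbf K_V\bh=E^*\bN(\bu)$. This map is holomorphic near $0$.

Let $\mathcal H=\{h:\ h(-\omega)=\overline{h(\omega)}\}$, so that $L^2(\Sp)=\mathcal H\oplus i\mathcal H$. If $\bh=(h_1,h_2)\in\mathcal H^2$, then $\bu=(u_1,u_2)$ is real, and $u_1+iu_2$ solves the scalar equation with data $h_1+ih_2$. The two components of $\mathbf K_V\bh$ lie in $\mathcal H$, and they are the components of $K_V(h_1+ih_2)$ in the decomposition $\mathcal H\oplus i\mathcal H$. Hence $\mathbf K_{V_1}=\mathbf K_{V_2}$ near $0$ in $\mathcal H^2$. By holomorphy the same holds near $0$ in $L^2(\Sp)^2$.

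(Step III) Fix an admissible configuration $(p_j^0,\theta_j)_{j\in I}$. Choose smooth $h_j\ge0$ on $\Sp$, positive at $p_j^0$. Take their supports so small that, on the product of the supports, the momenta are nonresonant and not all parallel. Let $\bh=\sum_jz_jh_j\theta_j$ with small $z_j\in\C$.

On a function in $Y$ whose spectrum is compact and disjoint from $\Sp$, $G$ acts as the multiplier $1/d$. By induction on $|A|$ and \eqref{eq:rec}, the coefficient of $\prod_{j\in A}z_j$ in $\bu$, for $A\subsetneq I$, is
\[
\int_{\Sp^A}e^{ip_A\cdot x}u_A(p)\prod_{j\in A}h_j(p_j)\,dp .
\]
Comparing the coefficients of $\prod_{j\in I}z_j$ in $\mathbf K_{V_1}$ and $\mathbf K_{V_2}$, we get $E^*g=0$, where
\[
g(x)=\int_{\Sp^I}e^{ip_I\cdot x}\bigl(T_I^{(1)}-T_I^{(2)}\bigr)(p)\prod_{j\in I}h_j(p_j)\,dp,\qquad g\in Y^2 .
\]

The map $p\mapsto p_I$ is a submersion on the support of the integrand. By the coarea formula $\widehat g$ is continuous. Moreover, $\widehat g(p_I^0)$ is the integral of $(T_I^{(1)}-T_I^{(2)})\prod h_j$ against a smooth positive measure on the fiber through $p^0$.

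For $g\in L^{4/3}$ with continuous Fourier transform we have $E^*g=\widehat g|_{\Sp}$. To see this, multiply $g$ by $e^{-\delta|x|^2}$ and let $\delta\to0$. Hence $\widehat g(p_I^0)=0$. Shrinking the supports of the $h_j$ and using the continuity of $T_I$, we conclude that $T_I^{(1)}(p^0)=T_I^{(2)}(p^0)$. This is \eqref{eq:hyp}. \qed

\subsection{Proof of Corollary \ref{cor:q}}
We show that $S_{q,V}$ determines $S_V$. For small $f$ and $y\in\R^n$, put $f_y=e^{-iy\cdot\omega}f$ and $q_y=q(\cdot+y)$. Let $u_y(\cdot-y)$ be the solution for $(q,V)$ with data $f_y$. Then $u_y$ is the solution for $(q_y,V)$ with data $f$. Let $u$ be the solution for $(0,V)$ with data $f$. We have
\[
(1+R_+q_y)(u_y-u)=-R_+(q_yu)-R_+\bigl(N_V(u_y)-N_V(u)\bigr).
\]
The operator $1+R_+q_y$ is invertible on $X$ (see Appendix \ref{sec:app}), and by translation invariance the norm of its inverse does not depend on $y$. For small $f$ we obtain
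\[
\|u_y-u\|_X\lesssim\|q_yu\|_Y
\]
uniformly in $y$. Since $u$ and $\Delta u$ are bounded, $u$ is uniformly continuous. As $u\in L^4$, it tends to zero at infinity. Also $q\in L^2$ tends to zero at infinity. Hence $\|q_yu\|_Y\to0$ as $|y|\to\infty$, and
\[
e^{iy\cdot\omega}S_{q,V}f_y=f-2icE^*\bigl(q_yu_y+N_V(u_y)\bigr)\longrightarrow S_Vf\quad\text{in }L^2(\Sp).
\]
Thus $S_{V_1}=S_{V_2}$ near $0$, and Theorem \ref{thm:main} gives $V_1=V_2$.

The derivative of $S_{q,V}$ at $0$ is $1-2icE^*q(1+R_+q)^{-1}E$, which is the scattering matrix of $-\Delta+q$. In dimension $n\ge3$, two real potentials in $e^{-a|x|}L^\infty$ with the same scattering matrix at one positive energy are equal \cite{Nov,UV}. This proves the second assertion. \qed

\subsection{Proof of Theorem \ref{thm:shell}}
Again it suffices to prove \eqref{eq:hyp}. Put $\e_\pm=(\e_1\mp i\e_2)/2$. Then $\e_\pm\cdot\e_\pm=0$, and
\[
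\bu=(\operatorname{Re}u,\operatorname{Im}u)=u\e_++\bar u\e_- .
\]
By multilinearity we may take $\theta_j=\e_{\sigma_j}$ with signs $\sigma_j=\pm1$. Write $\sigma_A=\sum_{j\in A}\sigma_j$. By \eqref{eq:rec} and induction, $u_A$ and $T_A$ vanish unless $\sigma_A=\pm1$, and in that case they are multiples of $\e_{\sigma_A}$. The reflection that exchanges $\e_+$ and $\e_-$ preserves the dot product, so we may assume $\sigma_I=1$.

Fix admissible momenta $p_j^0$. Take $h_j\in C_c^\infty(\R^n)$, $h_j\ge0$, positive at $p_j^0$ and supported close to it. Put
\[
\varphi=\sum_{j\in I}z_j\int e^{i\sigma_jp\cdot x}h_j(p)\,dp,\qquad \tau_A=\sum_{j\in A}\sigma_j|p_j|^2 .
\]
Let $z^A$ be the product over $j\in A$ of $z_j$ if $\sigma_j=1$ and of $\bar z_j$ if $\sigma_j=-1$. For momenta near $p^0$ in $(\R^n)^I$, define $u_A$ and $T_A$ by \eqref{eq:rec}, with $d(p_A)$ replaced by $|p_A|^2-\sigma_A\tau_A$ when $\sigma_A=\pm1$. This agrees with the previous definition when all $|p_j|=1$. In particular the new denominators do not vanish near $p^0$.

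We claim that for $A\subsetneq I$ the coefficient of $z^A$ in $\bu$ is
\begin{equation}\label{eq:time}
\int e^{i(p_A\cdot x-\tau_At)}u_A(p)\prod_{j\in A}h_j(p_j)\,dp .
\end{equation}
This is clear for $|A|=1$. Let $|A|\ge3$. Both expressions vanish unless $\sigma_A=\pm1$. In that case, by induction, they solve the same inhomogeneous free Schr\"odinger equation (or its conjugate). The coefficient tends to zero in $L^2$ as $t\to-\infty$, by the integral equation. So does \eqref{eq:time}. Indeed, two of the signs in $A$ are equal, so $\tau_A$ is a nonconstant polynomial on each affine space $\{p_A=\xi\}$. By the Riemann--Lebesgue lemma, the Fourier transform of \eqref{eq:time} tends to zero pointwise, and it is bounded with support in a fixed compact set. Conservation of the $L^2$ norm for the difference now proves the claim.

Choose $\varphi'$ with $\widehat{\varphi'}=h_0\ge0$ smooth, positive at $p_I^0$ and supported close to it. For small supports, $\varphi$ and $\varphi'$ have spectrum in the prescribed shell. Comparing the coefficients of $z^I$ in the hypothesis gives
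\[
\int_\R\Bigl(\int e^{it(|p_I|^2-\tau_I)}\bigl(T_I^{(1)}-T_I^{(2)}\bigr)(p)\,h_0(p_I)\prod_{j\in I}h_j(p_j)\,dp\Bigr)dt=0 .
\]
The inner integral belongs to $L^1(\R_t)$, because the nonlinear terms lie in $L^1(\R;H^s)$.

The phase $|p_I|^2-\tau_I$ vanishes at $p^0$. Its gradient with respect to $p_j$ is $2(p_I-\sigma_jp_j)$, which is nonzero for some $j$ because the momenta are not all parallel. By the coarea formula, the inner integral is the Fourier transform of a continuous compactly supported function of the phase. By Fourier inversion this function vanishes at $0$. Its value there is the integral of $(T_I^{(1)}-T_I^{(2)})h_0\prod h_j$ against a smooth positive measure on the zero set of the phase. Shrinking the supports, we obtain $T_I^{(1)}(p^0)=T_I^{(2)}(p^0)$. \qed

\appendix
\section{Supplementary Propositions}\label{sec:app}

We first verify that the conditions (G1)--(G3) are generic. Here $\Sp$ is the unit sphere of $\R^3$.

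\begin{prop}\label{prop:gen}
Each of the conditions in (G1)--(G3) fails only on the zero set of a nontrivial real analytic function on the connected manifold $\Sp^B$.
\end{prop}

\begin{proof}
For (G1) this is evident. For (G2), give the $b_j$ one value on $C$ and a non-parallel value on $B\setminus C$.

For (G3), fix $\nu\in\Sp$ and take $b_j=\nu+\delta y_j+O(\delta^2)$ with $y_j\perp\nu$. Put $m_1=|C|$, $m_2=|C'|$ and $m_3=|B|$. The determinant in $Q$ is $O(\delta^2)$. Expanding the cross products gives
\[
Q(b_C,b_{C'},b_B)=\delta^2\,|\alpha_1y_C+\alpha_2y_{C'}+\alpha_3y_B|^2+O(\delta^3),
\]
where
\[
\alpha_1=m_2m_3(m_2-m_3),\quad\alpha_2=m_3m_1(m_3-m_1),\quad\alpha_3=m_1m_2(m_1-m_2).
\]
We have $\alpha_1<0<\alpha_2$, and $C,C'$ are distinct proper subsets of $B$. Hence $\alpha_1\mathbf 1_C+\alpha_2\mathbf 1_{C'}$ is not constant on $B$. So the coefficient of $\delta^2$ is nonzero for a suitable choice of the $y_j$.
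\end{proof}

The next proposition is a regularity result for a functional equation of Pexider type. We use the classical method of eliminating the unknown functions by differentiation.

\begin{prop}\label{prop:fe}
Let $\Sigma=\{r\in\R^3:|r|=2\}$. For $j=1,2,3$, let $F_j$ be a polynomial in $r$ whose coefficients are continuous functions of $r_j\in[-2,2]$. If $F_1+F_2+F_3=0$ on $\Sigma$, then $F_1$ is real analytic on $\Sigma\cap(0,\infty)^3$.
\end{prop}

\begin{proof}
The hypotheses are invariant under each reflection $r_l\mapsto-r_l$. Splitting into even and odd parts, we may assume that all three functions have the same parity $\sigma\in\{0,1\}^3$. In the positive octant we can then write
\[
F_j=r_1^{\sigma_1}r_2^{\sigma_2}r_3^{\sigma_3}\,g_j,
\]
where $g_j$ is a polynomial in $s_l=r_l^2$ $(l=1,2,3)$ whose coefficients are continuous functions of $s_j>0$.

Use $(s_1,s_2)$ as coordinates on the triangle $s_1+s_2+s_3=4$, $s_l>0$. For large $M$ we have, in the sense of distributions,
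\[
\partial_2^Mg_1=0,\qquad\partial_1^Mg_2=0,\qquad(\partial_1-\partial_2)^Mg_3=0 .
\]
Since $g_1=-g_2-g_3$, it follows that
\[
\bigl(\partial_2^{4M}+\partial_1^{2M}(\partial_1-\partial_2)^{2M}\bigr)g_1=0 .
\]
This operator is elliptic and has constant coefficients. Hence $g_1$ is real analytic.
\end{proof}

It remains to solve the direct problems.

\begin{proof}[Proof of Theorem \ref{thm:direct}]
(1) Let $p_0=2(n+1)/(n-1)$, and note that $p_0\le4$. The Stein--Tomas theorem \cite{Tomas} gives the boundedness of $E:L^2(\Sp)\to L^{p_0}$. Since $E$ is also bounded into $L^\infty$, the operators $E:L^2(\Sp)\to X$ and $E^*:L^{4/3}\to L^2(\Sp)$ are bounded.

By \cite{KRS}, $R_\pm:L^{p_0'}\to L^{p_0}$ is bounded. Choose $\chi\in C_c^\infty$ equal to $1$ near $\overline{\Ba}_k$. By Bernstein's inequality, $\chi(D)R_\pm\chi(D)$ maps $L^{4/3}$ to $X$. The remainder $R_\pm-\chi(D)R_\pm\chi(D)$ is a smooth multiplier of order $-2$, and so has an integrable kernel. Thus $R_\pm$ and $G$ are bounded from $Y$ to $X$. The inequalities of H\"older and Young give
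\[
\|(V*(u_1u_2))u_3\|_Y\lesssim\|V\|_{\M}\prod_{j=1}^3\|u_j\|_X,\qquad\|qu\|_Y\lesssim\|q\|_{L^2\cap L^\infty}\|u\|_X .
\]

We check that $1+R_+q$ is invertible on $X$. If $q$ has compact support, the bounds on the outgoing Green function give
\[
|R_+(qu)|+|\nabla R_+(qu)|\lesssim(1+|x|)^{-(n-1)/2}\|u\|_\infty .
\]
The weight on the right belongs to $L^4$ and tends to zero. So $R_+q$ is compact on $X$ by the Arzel\`a--Ascoli theorem. Truncation of $q$ extends this to all $q$ satisfying \eqref{eq:q}.

If $u\in X$ and $u=-R_+qu$, then $(1+|x|)^{\gamma}qu\in L^2$ for some $\gamma>1/2$, and $u$ is an outgoing solution of $(-\Delta+q-k^2)u=0$. For real short range $q$, such a solution belongs to $L^2$ by Agmon's theorem \cite{Agmon}. It then vanishes by Kato's theorem on the absence of positive eigenvalues \cite{Kato}. The Fredholm alternative gives the invertibility.

The contraction principle and the analytic implicit function theorem now apply to
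\[
u=(1+R_+q)^{-1}\bigl(Ef-R_+N_V(u)\bigr).
\]
The formula involving $R_-$ follows from \eqref{eq:R}.

(2) The endpoint Strichartz estimate \cite{KT} and the Sobolev embedding give $\|e^{it\Delta}\varphi\|_Z\lesssim\|\varphi\|_{H^s}$. By Minkowski's inequality, the Duhamel operator is bounded from $L^1(\R;H^s)$ to $Z$. The function $(V*(u_1u_2))u_3$ is a superposition of products of translates, so the product estimate in $H^s\cap L^\infty$ gives
\[
\|(V*(u_1u_2))u_3\|_{L^1(\R;H^s)}\lesssim\|V\|_{\M}\prod_{j=1}^3\|u_j\|_Z .
\]
We conclude as in (1). The convergence as $t\to+\infty$ follows from $N_V(u)\in L^1(\R;H^s)$.
\end{proof}

\end{document}
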